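\documentclass[10pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Cc}{\mathcal C}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\title{Propagation of chaos for thin self-gravitating discs and the Vlasov--Manev equation with an algebraically small softening}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study $N$ Newtonian particles in $\RR^d$ interacting through the force $\pm x/|x|^{d+1}$, softened at distance $\eps$. For $d=2$ this is a razor-thin disc governed by Newton's law, and for $d=3$ it is the pure Manev model. The force is not locally integrable, and the usual stability estimates only allow $\eps$ to be a negative power of $\log N$. We prove convergence to the unsoftened Vlasov equation for $\eps=N^{-\beta}$ and every $\beta<2/(4d-1)$, that is, $\beta<2/7$ for the disc. The result holds without noise, for both signs of the force, and as long as the limit solution is smooth. The proof controls the likelihood ratio along each trajectory by means of a moving threshold and a two-body corrector.
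\end{abstract}
\centerline{{\bf Keywords} Mean-field limit; Flat Vlasov--Poisson system; Manev potential; $U$-statistics.}
\smallskip
\centerline{{\bf AMS 2020 Subject Classification} 35Q83, 35Q70, 82C40, 85A05.}
\tableofcontents

\section{Introduction}

Fix a dimension $d\geq2$ and a coupling constant $\sigma\in\RR$. We are concerned with the kinetic equation
\begin{equation}\label{eq:V}
\left\{
\begin{aligned}
&\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0\quad\mbox{on }(0,T]\times\RR^d\times\RR^d,\qquad f|_{t=0}=f_0,\\
&E(t,x)=\sigma\;\mathrm{p.v.}\!\int_{\RR^d}\frac{x-y}{|x-y|^{d+1}}\,\rho(t,y)\,dy,\qquad \rho(t,x)=\int_{\RR^d}f(t,x,v)\,dv,
\end{aligned}
\right.
\end{equation}
and with its derivation from Newton's equations for $N$ particles $Z_i=(X_i,V_i)$:
\begin{subequations}\label{eq:N}
\begin{align}
&\dot X_i=V_i,\qquad \dot V_i=E^N(t,X_i),\qquad E^N(t,x)=\frac1N\sum_{j=1}^NK_\eps(x-X_j(t)),\\
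&K_\eps(x)=\frac{\sigma x}{(|x|^2+\eps^2)^{(d+1)/2}},\qquad Z_1(0),\dots,Z_N(0)\mbox{ independent with density }f_0.
\end{align}
\end{subequations}
When $d=2$, the particles move in a plane and feel the three-dimensional inverse square law with Plummer softening. Equation \eqref{eq:V} is then the flat Vlasov--Poisson system. It describes thin galactic discs if $\sigma<0$ (see \cite{Rein}) and a classical planar electron gas if $\sigma>0$. When $d=3$, it is the pure Manev equation of \cite{BDIV}.

Some softening is needed at this singularity. Heuristically, encounters at distance $b\geq\eps$ occur at rate $Nb^{d-1}$ and change a velocity by $(Nb^{d-1})^{-1}$. Collisional relaxation therefore takes a time of order $N\eps^{d-1}$, and an unsoftened disc relaxes within a few crossing times however large $N$ is \cite{Rybicki}. The question is thus how fast $\eps$ may tend to zero.

For Lipschitz forces the mean-field limit goes back to \cite{BH,Dob}, and bounded forces are covered by the relative entropy estimate of \cite{JW}. These bounds grow exponentially with $\|\nabla K_\eps\|_\infty$ or $\|K_\eps\|_\infty$, so they require $\eps\geq(\log N)^{-C}$. For a force of size $|x|^{-\alpha}$, algebraic cutoffs were reached in \cite{HJ} when $\alpha<d-1$, and in \cite{LP,FHP} for the three-dimensional Coulomb force. The stability constant in these trajectory arguments is governed by $\int_{|x|\leq1}|\nabla K_\eps|$. This integral is at most logarithmic up to the Coulomb singularity, but it is of order $1/\eps$ in \eqref{eq:N}.

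Without any cutoff, the limit is known for locally square integrable forces \cite{BDJ}, for the planar Coulomb force \cite{DJ}, and for $\alpha<(d+1)/2$ with a vanishing noise \cite{NN}. It was very recently proved for the three-dimensional Coulomb and Newton forces on a short time interval \cite{HL1,HL2}. Stronger singularities have been treated in other settings: for monokinetic data \cite{Serfaty}, with a fixed velocity noise \cite{JiangWu}, and for a one-dimensional model with a repulsive Dirac potential \cite{CCN}. We know of no derivation of \eqref{eq:V} from \eqref{eq:N} in which $\eps$ is a power of $N$.

Our purpose is to give such a derivation. We work under two assumptions.
\begin{description}
\item[(H1)] $f_0\in\Cc_c^\infty(\RR^{2d})$ is a probability density, and $f_0^{1/m}$ is of class $\Cc^2$ for every integer $m\geq1$.
\item[(H2)] Equation \eqref{eq:V} has a $\Cc^\infty$ solution $f$ with compact support in $[0,T]\times\RR^{2d}$.
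\end{description}
Condition (H1) holds for bump functions such as $c\exp(-1/(1-|z|^2))\mathbf 1_{|z|<1}$. A similar condition is used in \cite{NN}. For the local Cauchy theory behind (H2) we refer to \cite{IVDB,CJ}. No smallness of $T$ is assumed.

Let $F_{N,k}(t)$ be the law of $(Z_1(t),\dots,Z_k(t))$. Let $\bar Z_i$ be the characteristic of \eqref{eq:V} issued from $Z_i(0)$. In a simplified form, our result reads as follows.

\begin{thm}\label{thm:main}
Assume {\rm(H1)} and {\rm(H2)}, and let
\[
\eps=N^{-\beta},\qquad 0<\beta<\frac{2}{4d-1}.
\]
There are constants $c,C>0$ such that, for all sufficiently large $N$:
\begin{itemize}
\item for every $1\leq k\leq N$, one has $\sup_{t\leq T}\|F_{N,k}(t)-f(t)^{\otimes k}\|_{L^1}\leq Ck\eps$;
\item with probability at least $1-\exp(-N^c)$,
\[
\int_0^T\|E^N(t)-E(t)\|_\infty\,dt+\max_{i\leq N}\,\sup_{t\leq T}|Z_i(t)-\bar Z_i(t)|\leq N^{-c}.
\]
\end{itemize}
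\end{thm}

The case $d=2$ gives the following statement.

\begin{corollary}
Under {\rm(H1)} and {\rm(H2)}, the planar $N$-body problem with Newtonian attraction or Coulomb repulsion and softening length $N^{-\beta}$, $0<\beta<2/7$, propagates chaos on $[0,T]$ towards the flat Vlasov--Poisson system.
\end{corollary}

We do not claim that the exponent is optimal. The heuristic argument above suggests that the limit holds for all $\beta<1/(d-1)$, and our method does not reach the remaining range.

The proof belongs to the family of relative entropy methods \cite{Yau,JW}. We replace the entropy inequality by a pathwise bound on the likelihood ratio, which we propagate up to a stopping time, much as distances are propagated in \cite{LP}. The moment inequality of \cite{GLZ} then shows that the growth rate depends on $K_\eps$ only through its norm as a convolution operator on $L^2$. This norm is bounded uniformly in $\eps$. We also use a corrector of perturbed test function type \cite{Kushner}. It exploits the gain obtained by integrating the force along characteristics, a gain which is central in \cite{DJ,NN}.

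\medskip
The paper proceeds as follows. Subsection \ref{sec:ratio} introduces the likelihood ratio. In Section \ref{sec:soft} we compare the particles with the softened Vlasov equation. We first fix a reference density and suitable norms, then state the precise result, construct the corrector, and run the stopping argument. Section \ref{sec:limit} deduces Theorem \ref{thm:main}. The Appendix contains a regularity estimate and the moment inequalities.

\medskip
The following conventions are in force throughout.
\begin{itemize}
\item We write $z=(x,v)$ and $Z=(Z_1,\dots,Z_N)$. We set $\rho_g=\int g\,dv$ and $\langle x\rangle=(1+|x|^2)^{1/2}$.
\item We always have $\eps=N^{-\beta}$ with $\beta$ as in Theorem \ref{thm:main}, and $N$ is large.
\item $A\lesssim B$ means $A\leq CB$. The notation $A\prec B$ means that $A\leq C_\kappa N^\kappa B$ for every $\kappa>0$. The constants may depend on $d,\sigma,T,f,\beta$ and on the parameter $\delta$ of \eqref{eq:H}, but not on $N$ or on the time variables.
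\item We put $k_\eps(x)=(\eps+|x|)^{-d}$.
\end{itemize}
Up to a constant factor, $K_\eps$ is the conjugate Poisson kernel, with Fourier transform $i\xi|\xi|^{-1}e^{-\eps|\xi|}$. The kernel in \eqref{eq:V} corresponds to $\eps=0$. Hence
\begin{equation}\label{eq:K}
\begin{gathered}
|K_\eps|+\eps|\nabla K_\eps|\lesssim k_\eps,\qquad \|K_\eps*\varrho\|_{L^2}\lesssim\|\varrho\|_{L^2},\\
\|k_\eps*\varrho\|_\infty\lesssim\log(2/\eps)\,(\|\varrho\|_{L^1}+\|\varrho\|_\infty).
\end{gathered}
\end{equation}

\subsection{The likelihood ratio along the Newtonian flow}\label{sec:ratio}

Let $f^\eps$ solve \eqref{eq:V} with the softened field $E^\eps=K_\eps*\rho_{f^\eps}$ and with datum $f_0$. Since $K_\eps$ is smooth with bounded derivatives, $f^\eps$ is global and smooth. Denote by $\Phi_{s,t}(z)=(X_{s,t}(z),V_{s,t}(z))$ the state at time $s$ of the characteristic of $E^\eps$ that passes through $z$ at time $t$.

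We compare the particles with a positive density close to $f^\eps$. Let $q_0=c\langle x\rangle^{-d-1}\langle v\rangle^{-d-1}$ have unit mass, and set
\[
q_t=q_0\circ\Phi_{0,t},\qquad g_t=\Big(1-\frac1N\Big)f^\eps_t+\frac1Nq_t,\qquad a_t=\nabla_v\log g_t.
\]
Thus $g_t=g_0\circ\Phi_{0,t}$. Define
\[
\Lambda(t)=\sum_{i=1}^N\log\frac{g_0(Z_i(0))}{g_t(Z_i(t))},\qquad \xi_i(t)=E^N(t,X_i(t))-E^\eps(t,X_i(t)).
\]

\begin{lemma}\label{lem:ratio}
For $N\geq2$ and $t\in[0,T]$:
\begin{itemize}
\item[a)] $\Lambda'(t)=-\sum_i\xi_i(t)\cdot a_t(Z_i(t))$;
\item[b)] for every $\ell\in\RR$ and every Borel set $B\subset\RR^{2dN}$,
\[
\PP\big(\Lambda(t)\leq\ell,\ Z(t)\in B\big)\leq4e^\ell\int_Bg_t^{\otimes N};
\]
\item[c)] the relative entropy satisfies $\mathrm{Ent}(F_{N,N}(t)\,|\,g_t^{\otimes N})\leq\log4+\EE\Lambda(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part a) holds because $\log g$ is constant along the characteristics of $E^\eps$. The flow of \eqref{eq:N} preserves volume, and $(1-1/N)^{-N}\leq4$. Therefore
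\[
F_{N,N}(t,Z(t))=f_0^{\otimes N}(Z(0))\leq4g_0^{\otimes N}(Z(0))=4e^{\Lambda(t)}g_t^{\otimes N}(Z(t)).
\]
This gives b) and c).
\end{proof}

\begin{remark}
By b), as long as $\Lambda\leq\ell$, the particles avoid with high probability any set whose $g_t^{\otimes N}$-measure is $e^{-2\ell}$. So we only need moments of order about $\ell$ of $\Lambda'$ under a product measure. Higher moments are dominated by dense clusters of particles, and they are never used.
\end{remark}

\section{Propagation of chaos towards the softened equation}\label{sec:soft}

\subsection{The reference density and norms of two-body kernels}

The following statement is proved in Appendix \ref{app:reg}.

\begin{prop}\label{prop:reg}
For small $\eps$, the functions $f^\eps_t$, $t\leq T$, are supported in a fixed compact set, and
\[
\|E^\eps_t\|_{W^{2,\infty}}\lesssim1,\qquad \|f^\eps_t-f_t\|_{L^1}+\|E^\eps_t-E_t\|_\infty\lesssim\eps.
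\]
\end{prop}

It follows that the volume preserving maps $\Phi_{s,t}$ satisfy
\begin{equation}\label{eq:flow}
|\nabla\Phi_{s,t}|+|\nabla^2\Phi_{s,t}|+|V_{s,t}-v|\lesssim1,\qquad |\nabla_vX_{s,t}-(s-t)\mathrm{Id}|\lesssim|s-t|^2.
\end{equation}

\begin{lemma}\label{lem:g}
Uniformly in $t\leq T$ and in $(x,v)$:
\begin{itemize}
\item[a)] $g_t+q_t\lesssim\langle v\rangle^{-d-1}$;
\item[b)] $\int|a_t|^2g_t\,dv\lesssim1$;
\item[c)] $|a_t|+|\nabla_{x,v}a_t|\prec1$.
\end{itemize}
\end{lemma}

\begin{proof}
Part a) follows from \eqref{eq:flow}. Since $f_0^{1/2}$ and $\log q_0$ are Lipschitz, we have $|\nabla f^\eps|^2\lesssim f^\eps$ and $|\nabla q|\lesssim q$. Moreover
\[
\frac{|\nabla g|^2}{g}\leq\frac{|\nabla f^\eps|^2}{f^\eps}\mathbf 1_{f^\eps>0}+\frac{|\nabla q|^2}{q},
\]
and b) follows from the support bound and a).

For c), take $j\in\{1,2\}$ and $m\geq2$. By (H1), $|\nabla^jf_0|\leq C_mf_0^{1-j/m}$. On the support of $f_0$ we have $g_0\geq f_0/2$ and $g_0\gtrsim1/N$. Since also $|\nabla^jq_0|\lesssim q_0$, we obtain $|\nabla^jg_0|\leq C_mN^{j/m}g_0$ everywhere. As $m$ is arbitrary, the first two derivatives of $\log g_0$ are $\prec1$. We conclude with \eqref{eq:flow}.
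\end{proof}

Fix $t$ and write $g=g_t$. For a bounded kernel $h(z,z')$, let $\|h\|_2$ be its norm in $L^2(g\otimes g)$. Let $\|h\|_\op$ be the norm of the associated integral operator on $L^2(g)$. We also use
\[
\tn{h}=\eps^d\|h\|_\infty+\sup_z\int\big(|h(z,z')|+|h(z',z)|\big)g(z')\,dz'.
\]
By the Schur test and by the definition,
\begin{equation}\label{eq:schur}
\|h\|_\op\leq\tn h,\qquad \sup_z\int\big(|h(z,z')|^2+|h(z',z)|^2\big)g(z')\,dz'\leq\eps^{-d}\tn h^2.
\end{equation}
We call $h$ \emph{canonical} if its $g$-average in either variable vanishes identically. We set
\[
U(h)=\frac1N\sum_{i\neq j}h(z_i,z_j).
\]
The symbol $U_*(h)$ stands for any partial sum of $U(h)$ of one of two types: over the pairs $i\neq j$ in a given set of indices, or over $I\times J$ for two disjoint sets $I$ and $J$.

The kernels of interest are
\[
G_t(x,x')=K_\eps(x-x')-K_\eps*\rho_{g_t}(x),\qquad \varphi_t(z,z')=a_t(z)\cdot G_t(x,x').
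\]
Since $K_\eps(0)=0$, the force fluctuation can be written as
\begin{equation}\label{eq:xi}
\xi_i=\frac1N\sum_{j\neq i}G_t(X_i,X_j)+r_t(X_i),\qquad r_t=\Big(1-\frac1N\Big)K_\eps*\rho_{g_t}-E^\eps_t.
\end{equation}
We have $\rho_g-\rho_{f^\eps}=(\rho_q-\rho_{f^\eps})/N$. Hence \eqref{eq:K} and Lemma \ref{lem:g} give
\begin{equation}\label{eq:r}
\|r_t\|_\infty+\|K_\eps*\rho_{g_t}-E^\eps_t\|_\infty\prec1/N.
\end{equation}

\begin{lemma}\label{lem:phi}
The kernel $\varphi_t$ is canonical, and
\[
\|\varphi_t\|_\op\lesssim1,\qquad\tn{\varphi_t}+\tn{G_t}\prec1.
\]
Moreover $\nabla_{v'}\varphi_t=0$ and
\begin{equation}\label{eq:dphi}
|\varphi_t|+|\nabla_v\varphi_t|+\eps|\nabla_x\varphi_t|+\eps|\nabla_{x'}\varphi_t|\prec1+k_\eps(x-x').
\end{equation}
\end{lemma}

\begin{proof}
The kernel is canonical because $\int G(x,x')\rho_g(x')\,dx'=0$ and $\int ag\,dv=0$. The pointwise bounds follow from \eqref{eq:K} and Lemma \ref{lem:g}. So do the bounds on $\tn\cdot$, since $\tn{1+k_\eps(x-x')}\lesssim\log(2/\eps)$.

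For the operator norm, take $b_1,b_2$ of norm one in $L^2(g)$. Put $j=\int ab_1g\,dv$ and $\varrho=\int b_2g\,dv$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:g} a) and b), we have $\|j\|_{L^2}+\|\varrho\|_{L^2}\lesssim1$ and $|\int\varrho|\leq1$. Then, by \eqref{eq:K},
\[
\Big|\iint\varphi(z,z')\,b_1(z)b_2(z')\,g(z)g(z')\,dz\,dz'\Big|=\Big|\int j\cdot K_\eps*\Big(\varrho-\rho_g\int\varrho\Big)dx\Big|\lesssim1.\qedhere
\]
\end{proof}

From now on $\|\cdot\|_{(p)}$ denotes the norm of $L^p(g_t^{\otimes N})$. For $L\subset\{1,\dots,N\}$ we introduce the random field
\[
\zeta_L(x)=\frac1N\sum_{l\in L}G_t(x,x_l),
\]
and we write $\zeta$ when $L=\{1,\dots,N\}$. The next lemma is proved in Appendix \ref{app:mom}.

\begin{lemma}\label{lem:mom}
Let $\log N\leq p\leq N\eps^d$ and put $\omega=p/(N\eps^d)$. The following bounds hold with constants independent of $p$, $h$ and the index sets.
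\begin{itemize}
\item[(i)] If $h$ is canonical, then
\[
\|U_*(h)\|_{(p)}\lesssim\sqrt p\,\|h\|_2+p\|h\|_\op+p\sqrt\omega\,\tn h.
\]
\item[(ii)] In general, let $h_0$ be the mean of $h$, and let $h_1(z)$ and $h_2(z')$ be its averages in $z'$ and in $z$. Then
\[
\|U_*(h)\|_{(p)}\lesssim N|h_0|+\sqrt{pN}\big(\|h_1\|_{L^2(g)}+\|h_2\|_{L^2(g)}\big)+\sqrt p\,\|h\|_2+p\,\tn h.
\]
\item[(iii)] The fields $\zeta_L$ satisfy
\[
\big\|\,\|\zeta_L\|_\infty\big\|_{(p)}\lesssim\sqrt\omega,\qquad\big\|\,\|\zeta_L\|_{L^2(\rho_g)}\big\|_{(p)}\prec\Big(\frac{\eps^{-d}+p}{N}\Big)^{1/2}.
\]
\end{itemize}
\end{lemma}

\subsection{Main results}

The assumption on $\beta$ says that $(2d-\frac12)\beta<1$. We fix $\delta$ and define $H$ by
\begin{equation}\label{eq:H}
0<3\delta\leq1-\big(2d-\tfrac12\big)\beta,\qquad H=N^\delta\eps^{\frac12-d}.
\end{equation}
Since $d\geq2$, we then have
\begin{equation}\label{eq:H2}
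\frac{H}{N\eps^d}\leq N^{-2\delta},\qquad N\eps^{d+1}\geq1.
\end{equation}

\begin{thm}\label{thm:soft}
Assume {\rm(H1)} and {\rm(H2)}. For large $N$, with probability at least $1-e^{-H/2}$,
\[
\sup_{t\leq T}\Lambda(t)\lesssim H\qquad\mbox{and}\qquad\int_0^T\|E^N(t)-E^\eps(t)\|_\infty\,dt\lesssim\Big(\frac{H}{N\eps^d}\Big)^{1/2}.
\]
\end{thm}

\begin{corollary}\label{cor:soft}
For large $N$, all $t\leq T$ and all $1\leq k\leq N$,
\[
\|F_{N,k}(t)-(f^\eps_t)^{\otimes k}\|_{L^1}\lesssim\sqrt{kH/N}.
\]
\end{corollary}

\begin{remark}
Lemma \ref{lem:mom} (i) explains the exponent. The threshold $H$ has to exceed the squared $L^2$ norm of the kernel that drives $\Lambda$, and it has to stay below $N\eps^d$. For $\varphi_t$ itself this squared norm is about $\eps^{-d}$, which would lead to $\beta<1/(2d)$. Averaging over a time $\sqrt\eps$ lowers it to $\eps^{1/2-d}$.
\end{remark}

Theorem \ref{thm:soft} is proved in two steps. In Subsection \ref{sec:corr} we add a corrector to $\Lambda$ and estimate the derivative of the sum under the product measure. In Subsection \ref{sec:stop} we transfer these estimates to the particles. We first derive the corollary.

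\begin{proof}[Proof of Corollary \ref{cor:soft}]
By Lemma \ref{lem:ratio} a) and Lemma \ref{lem:g}, $|\Lambda|$ is always bounded by a fixed power of $N$. Theorem \ref{thm:soft} thus gives $\EE\Lambda(t)\lesssim H$, and Lemma \ref{lem:ratio} c) gives $\mathrm{Ent}(F_{N,N}|g^{\otimes N})\lesssim H$. Relative entropy with respect to a product measure is superadditive, and $F_{N,N}$ is symmetric. Hence
\[
\mathrm{Ent}(F_{N,k}|g^{\otimes k})\lesssim H/\lfloor N/k\rfloor\leq2kH/N.
\]
We conclude with Pinsker's inequality and the bound $\|g^{\otimes k}-(f^\eps)^{\otimes k}\|_{L^1}\leq2k/N$.
\end{proof}

\subsection{The two-body corrector}\label{sec:corr}

Let $u=\sqrt\eps$. For $s\leq t$ put $\varphi_{s,t}(z,z')=\varphi_s(\Phi_{s,t}z,\Phi_{s,t}z')$. The map $\Phi_{s,t}$ sends $g_t$ to $g_s$. So $\varphi_{s,t}$ is canonical for $g_t$, and its three norms equal those of $\varphi_s$ for $g_s$. Define
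\[
\chi_t=\frac1u\int_{(t-u)_+}^t\varphi_{s,t}\,ds,\qquad\psi_t=\int_{(t-u)_+}^t\Big(1-\frac{t-s}u\Big)\varphi_{s,t}\,ds,
\]
and
\[
w_t(z,z')=\nabla_v\big[\psi_t(z,z')+\psi_t(z',z)\big].
\]
The kernels $\chi_t$ and $\psi_t$ are canonical, and $\psi_0=0$. In particular $\int w_t(z,z')g_t(z')\,dz'=0$.

If both arguments of $\psi_t$ move along characteristics of $E^\eps$, its time derivative is $\varphi_t-\chi_t$. The acceleration of particle $i$ differs from $E^\eps$ by $\xi_i$. Along the solution of \eqref{eq:N} we therefore have
\begin{equation}\label{eq:dpsi}
\frac d{dt}U(\psi_t)=U(\varphi_t)-U(\chi_t)+R_t,\qquad R_t=\frac1N\sum_{i\neq j}w_t(Z_i,Z_j)\cdot\xi_i.
\end{equation}
By Lemma \ref{lem:ratio} a) and \eqref{eq:xi}, $\Lambda'=-U(\varphi_t)-\sum_ir_t(X_i)\cdot a_t(Z_i)$. Adding the two identities, we get
\begin{equation}\label{eq:drift}
\frac d{dt}\big[\Lambda+U(\psi_t)\big]=Y_t,\qquad Y_t=-U(\chi_t)+R_t-\sum_ir_t(X_i)\cdot a_t(Z_i).
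\end{equation}
Through \eqref{eq:xi}, we regard $R_t$ and $Y_t$ as functions of the configuration $(z_1,\dots,z_N)$.

\subsubsection{Dispersion and derivative estimates}

\begin{lemma}\label{lem:corr}
Uniformly in $t\leq T$:
\begin{itemize}
\item[(i)] $\|\chi_t\|_\op+u^{-1}\|\psi_t\|_\op\lesssim1$ and $\tn{\chi_t}+u^{-1}\tn{\psi_t}\prec1$;
\item[(ii)] $\|\chi_t\|_2^2\prec\eps^{\frac12-d}$ and $\|\psi_t\|_2^2\prec\eps^{\frac32-d}$;
\item[(iii)] $\tn{w_t}\prec1$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{lem:phi} and the triangle inequality.

For (ii), let $s<s'$ lie in $[(t-u)_+,t]$ and put $\theta=s'-s$. We claim that
\begin{equation}\label{eq:disp}
\iint|\varphi_{s,t}|\,|\varphi_{s',t}|\,g_t(z)g_t(z')\,dz\,dz'\prec(\eps+\theta)^{-d}.
\end{equation}
Let $\tilde k=k_\eps\mathbf 1_{|x|\leq1}$, so that $\|\tilde k\|_{L^1}\prec1$. By \eqref{eq:dphi}, $|\varphi_s|\prec1+\tilde k(x-x')$. We expand the product in \eqref{eq:disp} and take the states at time $s$ as variables. The terms containing at most one factor $\tilde k$ are $\prec1$. The remaining term is
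\[
\int g_s(z)\int\tilde k(x-x')\left(\int\tilde k\big(X_{s',s}(z)-X_{s',s}(x',v')\big)\,g_s(x',v')\,dv'\right)dx'\,dz.
\]
The inner integral is $\lesssim\eps^{-d}$, because $\rho_{g_s}$ is bounded. Next, $\theta\leq u$ is small. By \eqref{eq:flow}, the map $v'\mapsto X_{s',s}(x',v')$ is then injective with Jacobian $\gtrsim\theta^d$. As $g_s$ is bounded, the inner integral is also $\lesssim\theta^{-d}\|\tilde k\|_{L^1}$. Integrating in $x'$ and then in $z$ proves \eqref{eq:disp}.

Since $d\geq2$, the integral of $(\eps+|s-s'|)^{-d}$ over $s,s'\in[t-u,t]$ is $\lesssim u\eps^{1-d}$. Therefore $u^2\|\chi_t\|_2^2+\|\psi_t\|_2^2\prec u\eps^{1-d}$, which is (ii).

For (iii), we use $|\nabla_vX_{s,t}|\lesssim u$ and $|\nabla_vV_{s,t}|\lesssim1$. Together with \eqref{eq:dphi}, they give
\[
|\nabla_v\varphi_{s,t}|+|\nabla_{v'}\varphi_{s,t}|\prec\Big(1+\frac u\eps\Big)\Big(1+k_\eps\big(X_{s,t}(z)-X_{s,t}(z')\big)\Big).
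\]
The last factor has norm $\tn\cdot\prec1$. Integration in $s$ yields $\tn{w_t}\prec u(1+u/\eps)\leq2$.
\end{proof}

\subsubsection{Moments under the product measure}

\begin{prop}\label{prop:mom}
There is a constant $C_0$ with the following property. For every $A\geq1$ there is $N_0(A)$ such that, for $N\geq N_0(A)$, $t\leq T$ and $H\leq p\leq AH$,
\[
\|Y_t\|_{(p)}\leq C_0p,\qquad\|U(\psi_t)\|_{(p)}\leq\frac H{24}.
\]
\end{prop}

\begin{proof}
We drop the index $t$. By \eqref{eq:H2}, $\omega=p/(N\eps^d)\leq AN^{-2\delta}$, so Lemma \ref{lem:mom} applies for large $N$. We call a quantity \emph{negligible} if it is at most $N^{-c}p$ for some fixed $c>0$ and all $N\geq N_0(A)$. A quantity which is $\prec$ a negligible one is itself negligible. We shall repeatedly use the inequality
\begin{equation}\label{eq:p}
\eps^{\frac12-d}\leq N^{-\delta}p.
\end{equation}

\emph{Step 1: the quadratic terms.} We apply Lemma \ref{lem:mom} (i) to $\chi$ and use Lemma \ref{lem:corr}. The term $\sqrt p\,\|\chi\|_2\prec N^{-\delta/2}p$ is negligible, and so is $p\sqrt\omega\,\tn\chi$. Thus, up to a negligible error,
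\[
\|U(\chi)\|_{(p)}\lesssim p\|\chi\|_\op\lesssim p,
\]
with a constant independent of $A$. For $\psi$, each of the three bounds carries an additional factor $u=N^{-\beta/2}$. Hence $\|U(\psi)\|_{(p)}$ is negligible, and it is at most $H/24$ for $N\geq N_0(A)$. By \eqref{eq:r}, the last sum in $Y$ is $\prec1$.

It remains to prove that $\|R\|_{(p)}$ is negligible. By \eqref{eq:xi},
\begin{equation}\label{eq:R}
R=U(w\cdot r)+\frac1NU(w\cdot G)+R^{(3)},\qquad R^{(3)}=\frac1{N^2}\sum_{i,j,l\ \mathrm{distinct}}w(z_i,z_j)\cdot G(x_i,x_l).
\end{equation}

\emph{Step 2: a given field.} Let $b:\RR^d\to\RR^d$ be bounded and deterministic, and let $h(z,z')=w(z,z')\cdot b(x)$. We claim that
\begin{equation}\label{eq:field}
\|U_*(h)\|_{(p)}\prec\sqrt{pN\eps}\;\|b\|_{L^2(\rho_g)}+p\|b\|_\infty,
\end{equation}
with constants independent of $b$. We use Lemma \ref{lem:mom} (ii). Since $w$ has zero average in $z'$, we have $h_0=0$ and $h_1=0$. An integration by parts in $v$ gives
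\[
h_2(z')=-\int\big[\psi(z,z')+\psi(z',z)\big]\,a(z)\cdot b(x)\,g(z)\,dz.
\]
Consequently
\[
\|h_2\|_{L^2(g)}\leq2\|\psi\|_\op\|a\|_\infty\|b\|_{L^2(\rho_g)}\prec\sqrt\eps\,\|b\|_{L^2(\rho_g)}.
\]
By \eqref{eq:schur} and Lemma \ref{lem:corr} (iii), $\|h\|_2\prec\eps^{-d/2}\|b\|_{L^2(\rho_g)}$ and $\tn h\prec\|b\|_\infty$. Finally $\eps^{-d}\leq N\eps$ by \eqref{eq:H2}. This proves \eqref{eq:field}. Taking $b=r$ and using \eqref{eq:r}, we see that $\|U(w\cdot r)\|_{(p)}$ is negligible.

\emph{Step 3: three distinct indices.} We decouple by a random partition, a standard device (see \cite{dlPG}). Assign each index, independently and uniformly, to one of three classes $I,J,L$. Then $R^{(3)}$ is $27$ times the average over these partitions of
\[
\frac1N\sum_{i\in I,\ j\in J}w(z_i,z_j)\cdot\zeta_L(x_i).
\]
Fix a partition and condition on $(z_l)_{l\in L}$. We apply \eqref{eq:field} with $b=\zeta_L$, and then take the $L^p$ norm in the conditioned variables. By Lemma \ref{lem:mom} (iii),
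\[
\|R^{(3)}\|_{(p)}\prec\sqrt{p\,\eps\,(\eps^{-d}+p)}+p\sqrt\omega\leq\sqrt{p\,\eps^{1-d}}+p\sqrt\eps+p\sqrt\omega.
\]
By \eqref{eq:p}, all three terms are negligible.

\emph{Step 4: a repeated index.} Let $h=N^{-1}w\cdot G$. Since $\|G\|_\infty\prec\eps^{-d}$, we have $\tn h\prec\eps^{-d}/N$. The same bound holds for $\|h_1\|_\infty$ and $\|h_2\|_\infty$, and $\|h\|_2\leq\eps^{-d/2}\tn h$. An integration by parts in $v$ gives
\[
Nh_0=-\iint\big[\psi(z,z')+\psi(z',z)\big]\varphi(z,z')\,g(z)g(z')\,dz\,dz'.
\]
By \eqref{eq:schur} and Lemma \ref{lem:phi}, $\|\varphi\|_2\prec\eps^{-d/2}$. Hence $N|h_0|\leq2\|\psi\|_2\|\varphi\|_2\prec\eps^{\frac34-d}$. Lemma \ref{lem:mom} (ii) and the inequality $N\eps^d\geq1$ now yield
\[
\|U(h)\|_{(p)}\prec\eps^{\frac34-d}+\eps^{-d}\sqrt{p/N}+\frac p{N\eps^d}.
\]
The first term is negligible by \eqref{eq:p}, and the third by \eqref{eq:H2}. The second is at most $pN^{-\delta/2}(N\eps^{d+1/2})^{-1/2}\leq pN^{-\delta/2}$. All the terms of \eqref{eq:R} are thus negligible.
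\end{proof}

\subsection{Proof of Theorem \ref{thm:soft}: the moving threshold}\label{sec:stop}

With $C_0$ from Proposition \ref{prop:mom}, set
\[
\gamma=6C_0,\qquad\ell(t)=He^{\gamma t},\qquad A=2e^{\gamma T},
\]
and let $N\geq N_0(A)$. Define
\[
\tau=\inf\{t\in[0,T]:\Lambda(t)\geq\ell(t)\},
\]
with $\tau=\infty$ if there is no such time. Since $\Lambda$ is continuous and $\Lambda(0)=0$, we have $\Lambda(t)\leq\ell(t)$ for $t\leq\tau\wedge T$.

Let $B_t\subset\RR^{2dN}$ be the set where at least one of the inequalities
\begin{equation}\label{eq:good}
|Y_t|\leq\gamma\ell(t),\qquad|U(\psi_t)|\leq\frac H8,\qquad\|\zeta\|_\infty\leq C_1\Big(\frac H{N\eps^d}\Big)^{1/2}
\end{equation}
fails. We apply Proposition \ref{prop:mom} and Lemma \ref{lem:mom} (iii) with $p=2\ell(t)\in[H,AH]$. If $C_1$ is large enough, each threshold in \eqref{eq:good} is at least three times the corresponding $L^p$ norm. By Markov's inequality, $B_t$ has $g_t^{\otimes N}$-measure at most $3e^{-2\ell(t)}$. Lemma \ref{lem:ratio} b) then gives
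\[
\PP\big(t\leq\tau,\ Z(t)\in B_t\big)\leq12e^{-\ell(t)}\leq12e^{-H}.
\]
Consider the random set of bad times
\[
\mathcal B=\{t\leq\tau\wedge T:Z(t)\in B_t\}.
\]
By Fubini's theorem, its Lebesgue measure satisfies $\EE|\mathcal B|\leq12Te^{-H}$.

The quantities $|Y_t|$, $\|\zeta\|_\infty$ and the right-hand side of \eqref{eq:dpsi} are bounded in absolute value by a fixed power $N^D$, whatever the configuration. Indeed, $\xi_i$, $G$, $\varphi$, $\chi$ and $w$ are all $\prec\eps^{-d}\leq N$ pointwise. Let
\[
\Omega=\{|\mathcal B|<N^{-D-1}\}.
\]
Since $H\geq N^\delta$, Markov's inequality gives $\PP(\Omega^c)\leq12TN^{D+1}e^{-H}\leq e^{-H/2}$ for large $N$.

We now work on $\Omega$. Let $t\leq\tau\wedge T$. There is a time $t'\in[0,t]$ with $t-t'\leq N^{-D-1}$ such that either $t'\notin\mathcal B$ or $t'=0$. Since $\psi_0=0$, in both cases \eqref{eq:dpsi} gives $|U(\psi_t)|\leq H/8+1$. Integrating \eqref{eq:drift}, we obtain
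\[
\Lambda(t)\leq\frac H8+1+N^D|\mathcal B|+\gamma\int_0^t\ell(s)\,ds\leq\ell(t)-\frac{7H}8+2<\ell(t).
\]
If $\tau\leq T$, then $\Lambda(\tau)=\ell(\tau)$, which contradicts this inequality. So $\tau=\infty$ on $\Omega$, and $\Lambda\leq He^{\gamma T}$ on $[0,T]$.

Finally, $E^N-E^\eps=\zeta+(K_\eps*\rho_g-E^\eps)$. The last inequality in \eqref{eq:good} holds for all $t\in[0,T]\setminus\mathcal B$. With \eqref{eq:r}, this gives on $\Omega$
\[
\int_0^T\|E^N-E^\eps\|_\infty\,dt\leq C_1T\Big(\frac H{N\eps^d}\Big)^{1/2}+N^D|\mathcal B|+N^{-1/2}\lesssim\Big(\frac H{N\eps^d}\Big)^{1/2}.
\]
The proof of Theorem \ref{thm:soft} is complete.\qed

\section{Convergence to the unsoftened equation}\label{sec:limit}

We now combine the previous section with Proposition \ref{prop:reg}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:H2}, $H/N\leq\eps^d\leq\eps^2$. Corollary \ref{cor:soft} and Proposition \ref{prop:reg} therefore give
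\[
\|F_{N,k}(t)-f_t^{\otimes k}\|_{L^1}\lesssim\sqrt{kH/N}+k\|f^\eps_t-f_t\|_{L^1}\lesssim k\eps.
\]
On the event of Theorem \ref{thm:soft}, we have by \eqref{eq:H2} and Proposition \ref{prop:reg}
\[
\int_0^T\|E^N-E\|_\infty\,dt\lesssim N^{-\delta}+N^{-\beta}.
\]
The field $E$ is Lipschitz in $x$, and
\[
\dot V_i-\dot{\bar V}_i=(E^N-E)(X_i)+E(X_i)-E(\bar X_i).
\]
By Gronwall's lemma, $\max_i\sup_{t\leq T}|Z_i-\bar Z_i|\lesssim N^{-\delta}+N^{-\beta}$ on the same event. Since $H\geq N^\delta$, the theorem holds with any $0<c<\min(\delta,\beta)$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Uniform regularity of the softened solutions}\label{app:reg}

\begin{proof}[Proof of Proposition \ref{prop:reg}]
Let $n=d+3$ and $\eta=f^\eps-f$. Then $\eta(0)=0$ and
\[
\partial_t\eta+v\cdot\nabla_x\eta+E^\eps\cdot\nabla_v\eta=-(E^\eps-E)\cdot\nabla_vf.
\]
Write $W^{n,2}$ for the $L^2$-based Sobolev space of order $n$. For small $\eps$ we have $\|E^\eps-E\|_{W^{n,2}}<1$ at $t=0$, by \eqref{eq:EE} below. Let $[0,t_*]\subset[0,T]$ be the maximal interval on which this norm is at most $1$.

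On this interval $E^\eps$ is bounded in $W^{n,2}(\RR^d)\subset W^{2,\infty}(\RR^d)$. So $f^\eps$ is supported in a fixed compact set, and $\|\rho_\eta\|_{W^{n,2}}\lesssim\|\eta\|_{W^{n,2}}$. The Fourier multiplier of $K_\eps$ is bounded, and $|e^{-\eps|\xi|}-1|\leq\eps|\xi|$. Hence
\begin{equation}\label{eq:EE}
\|E^\eps-E\|_{W^{n,2}}\lesssim\|\rho_\eta\|_{W^{n,2}}+\eps\|\rho\|_{W^{n+1,2}}\lesssim\|\eta\|_{W^{n,2}}+\eps.
\end{equation}

We differentiate the equation for $\eta$ at most $n$ times and perform the $L^2$ energy estimate. The transport field is divergence free. The commutator with $v\cdot\nabla_x$ is bounded by $C\|\eta\|_{W^{n,2}}$. The other commutators are sums of terms $\partial_x^\mu E^\eps\cdot\nabla_v\partial^\nu\eta$ with $|\mu|\geq1$ and $|\mu|+|\nu|\leq n$.
\begin{itemize}
\item If $|\mu|<n-d/2$, the first factor is bounded in $L^\infty$, and the second is bounded in $L^2$ by $\|\eta\|_{W^{n,2}}$.
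\item Otherwise $|\nu|\leq d/2$. The first factor is then bounded in $L^2_x$. By Sobolev's embedding in $x$, the second is bounded in $L^\infty_xL^2_v$ by $C\|\eta\|_{W^{n,2}}$.
\end{itemize}
Since $f$ is smooth and compactly supported, the source term is bounded in $W^{n,2}$ by $C\|E^\eps-E\|_{W^{n,2}}$. With \eqref{eq:EE}, we arrive at
\[
\frac d{dt}\|\eta\|_{W^{n,2}}\lesssim\|\eta\|_{W^{n,2}}+\eps.
\]
Gronwall's lemma and \eqref{eq:EE} give $\|\eta\|_{W^{n,2}}+\|E^\eps-E\|_{W^{n,2}}\lesssim\eps$ on $[0,t_*]$. For small $\eps$, this forces $t_*=T$. The stated bounds follow from Sobolev's embedding and the support bound.
\end{proof}

\subsection{Moment inequalities and proof of Lemma \ref{lem:mom}}\label{app:mom}

We use two known inequalities. Both hold for all $p\geq2$, with a universal constant $C$.

The first is Rosenthal's inequality in the form of \cite[Theorem 4.1]{Pinelis}. For independent centred random variables $S_l$,
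\begin{equation}\label{eq:Ros}
\Big\|\sum_lS_l\Big\|_{L^p}\leq C\sqrt p\,\Big(\sum_l\EE|S_l|^2\Big)^{1/2}+Cp\,\big\|\max_l|S_l|\big\|_{L^p}.
\end{equation}

The second is due to Gin\'e, Lata{\l}a and Zinn \cite[Section 3]{GLZ}. Let $z_i$ and $z_j'$ be independent random variables. Let $h_{ij}$ be bounded kernels such that $\EE h_{ij}(z,z_j')=\EE h_{ij}(z_i,z')=0$ for all $z,z'$. Then
\begin{equation}\label{eq:GLZ}
\Big\|\sum_{i,j}h_{ij}(z_i,z_j')\Big\|_{L^p}\leq C\big(p^{1/2}M_1+pM_2+p^{3/2}M_3+p^2M_4\big),
\end{equation}
where
\begin{align*}
M_1^2&=\sum_{i,j}\EE h_{ij}(z_i,z_j')^2,\qquad M_4=\max_{i,j}\|h_{ij}\|_\infty,\\
M_2&=\sup\Big\{\EE\sum_{i,j}h_{ij}(z_i,z_j')b_i(z_i)b_j'(z_j')\ :\ \sum_i\EE b_i(z_i)^2\leq1,\ \sum_j\EE b_j'(z_j')^2\leq1\Big\},\\
M_3^2&=\max\Big\{\sup_{i,z}\sum_j\EE h_{ij}(z,z_j')^2,\ \sup_{j,z'}\sum_i\EE h_{ij}(z_i,z')^2\Big\}.
\end{align*}

\begin{proof}[Proof of Lemma \ref{lem:mom}]
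A sum over the pairs $i\neq j$ in a set equals $4$ times the average, over all partitions of this set into two classes $I$ and $J$, of the sum over $I\times J$. In (i) and (ii) it is therefore enough to treat sums over $I\times J$.

(i) We apply \eqref{eq:GLZ} with $h_{ij}=h/N$. By \eqref{eq:schur},
\[
M_1\leq\|h\|_2,\qquad M_2\leq\|h\|_\op,\qquad M_3\leq\frac{\tn h}{\sqrt{N\eps^d}},\qquad M_4\leq\frac{\tn h}{N\eps^d}.
\]
Thus $p^{3/2}M_3+p^2M_4\leq p(\sqrt\omega+\omega)\tn h$, and $\omega\leq1$.

(ii) The functions $h_0,h_1,h_2$ are bounded by $\tn h$. The kernel $h^\circ=h-h_1-h_2+h_0$ is canonical, with $\|h^\circ\|_2\leq\|h\|_2$ and $\tn{h^\circ}\lesssim\tn h$. Moreover
\[
U_*(h)=\frac{|I||J|}Nh_0+\frac{|J|}N\sum_{i\in I}\big(h_1(z_i)-h_0\big)+\frac{|I|}N\sum_{j\in J}\big(h_2(z_j)-h_0\big)+U_*(h^\circ).
\]
We bound the two single sums by \eqref{eq:Ros}, and the last term by (i) and \eqref{eq:schur}.

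(iii) For large $N$ we have $p\geq2d$. Morrey's inequality on balls of radius $\eps$ then gives
\[
\|\zeta_L\|_\infty^p\leq C^p\eps^{-d}\int_{\RR^d}\big(|\zeta_L|^p+\eps^p|\nabla\zeta_L|^p\big)\,dx,
\]
with $C$ independent of $p$. By \eqref{eq:K}, both $\zeta_L(x)$ and $\eps\nabla\zeta_L(x)$ are sums of at most $N$ independent variables. Each of these is obtained by centring a variable bounded by $CN^{-1}k_\eps(x-x_l)$. By \eqref{eq:Ros}, the $p$-th moments of the two sums are at most
\[
C^p\Big[\Big(\frac pN\Big)^{p/2}\big(k_\eps^2*\rho_g(x)\big)^{p/2}+p^pN^{1-p}\,k_\eps^p*\rho_g(x)\Big].
\]
The function $k_\eps^2*\rho_g$ is $\lesssim\eps^{-d}$ both in $L^1$ and in $L^\infty$, and $\int k_\eps^p\lesssim\eps^{d-dp}$. Integrating in $x$, we find
\[
\EE\|\zeta_L\|_\infty^p\leq C^p\eps^{-d}\big(\omega^{p/2}+N\eps^d\omega^p\big)\leq2C^pN\omega^{p/2}.
\]
Since $p\geq\log N$, this proves the first bound.

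For the second bound, set $Q(x',x'')=\int G(x,x')\cdot G(x,x'')\rho_g(x)\,dx$. This kernel is canonical, and $\tn Q\lesssim\tn G^2\prec1$. We have
\[
N\|\zeta_L\|^2_{L^2(\rho_g)}=\frac1N\sum_{l\in L}Q(x_l,x_l)+U_*(Q),
\]
where $U_*$ runs over the pairs of distinct indices in $L$. The first term is $\prec\eps^{-d}$. By (i) and \eqref{eq:schur},
\[
\|U_*(Q)\|_{(p)}\prec\sqrt p\,\eps^{-d/2}+p\lesssim\eps^{-d}+p.
\]
Taking square roots completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BDIV} A.~V. Bobylev, P. Dukes, R. Illner and H.~D. Victory. On Vlasov--Manev equations. I: Foundations, properties, and nonglobal existence. \emph{J. Stat. Phys.} 88 (1997), 885--911.
\bibitem{BH} W. Braun and K. Hepp. The Vlasov dynamics and its fluctuations in the $1/N$ limit of interacting classical particles. \emph{Comm. Math. Phys.} 56 (1977), 101--113.
\bibitem{BDJ} D. Bresch, M. Duerinckx and P.-E. Jabin. A duality method for mean-field limits with singular interactions. arXiv:2402.04695.
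\bibitem{CCN} J.~A. Carrillo, L. Chen and P. Nikolaev. Mean field limit towards kinetic equation with repulsive Dirac-delta potential. arXiv:2611.10603.
\bibitem{CJ} Y.-P. Choi and I.-J. Jeong. Well-posedness and singularity formation for Vlasov--Riesz system. \emph{Kinet. Relat. Models} 17 (2024).
\bibitem{dlPG} V.~H. de la Pe\~na and E. Gin\'e. \emph{Decoupling: From Dependence to Independence}. Springer, 1999.
\bibitem{Dob} R.~L. Dobrushin. Vlasov equations. \emph{Funct. Anal. Appl.} 13 (1979), 115--123.
\bibitem{DJ} M. Duerinckx and P.-E. Jabin. A duality method for mean-field limits with singular interactions: the 2D Vlasov--Poisson equation and fluctuations. arXiv:2608.04104.
\bibitem{FHP} M. Feistl-Held and P. Pickl. On the mean-field limit for the Vlasov--Poisson system. arXiv:2504.01471.
\bibitem{GLZ} E. Gin\'e, R. Lata{\l}a and J. Zinn. Exponential and moment inequalities for $U$-statistics. In \emph{High Dimensional Probability II}, Birkh\"auser, 2000, 13--38.
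\bibitem{HJ} M. Hauray and P.-E. Jabin. Particle approximation of Vlasov equations with singular forces: propagation of chaos. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 48 (2015), 891--940.
\bibitem{HL1} Z. He and Z. Lin. The mean-field limit for the three-dimensional Coulomb system with independent initial data. arXiv:2612.42283.
\bibitem{HL2} Z. He and Z. Lin. The Newtonian mean-field limit with independent initial data. arXiv:2612.43694.
\bibitem{IVDB} R. Illner, H.~D. Victory, P. Dukes and A.~V. Bobylev. On Vlasov--Manev equations. II: Local existence and uniqueness. \emph{J. Stat. Phys.} 91 (1998), 625--654.
\bibitem{JW} P.-E. Jabin and Z. Wang. Mean field limit and propagation of chaos for Vlasov systems with bounded forces. \emph{J. Funct. Anal.} 271 (2016), 3588--3627.
\bibitem{JiangWu} N. Jiang and J. Wu. Quantitative propagation of chaos in total variation for unregularized Vlasov--Riesz--Fokker--Planck systems. arXiv:2609.23709.
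\bibitem{Kushner} H.~J. Kushner. \emph{Approximation and Weak Convergence Methods for Random Processes}. MIT Press, 1984.
\bibitem{LP} D. Lazarovici and P. Pickl. A mean field limit for the Vlasov--Poisson system. \emph{Arch. Ration. Mech. Anal.} 225 (2017), 1201--1231.
\bibitem{NN} P.~T. Nam and T.~T. Nguyen. Propagation of chaos with singular potentials: a weighted duality approach. arXiv:2611.25687.
\bibitem{Pinelis} I. Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} 22 (1994), 1679--1706.
\bibitem{Rein} G. Rein. Flat steady states in stellar dynamics: existence and stability. \emph{Comm. Math. Phys.} 205 (1999), 229--247.
\bibitem{Rybicki} G.~B. Rybicki. Relaxation times in strictly disk systems. \emph{Astrophys. Space Sci.} 14 (1971), 15--19.
\bibitem{Serfaty} S. Serfaty. Mean field limit for Coulomb-type flows. With an appendix by M. Duerinckx and S. Serfaty. \emph{Duke Math. J.} 169 (2020), 2887--2935.
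\bibitem{Yau} H.-T. Yau. Relative entropy and hydrodynamics of Ginzburg--Landau models. \emph{Lett. Math. Phys.} 22 (1991), 63--80.
\end{thebibliography}
\end{document}
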